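\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}
\newcommand{\R}{\mathbb R}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\HK}{\mathsf{H\!K}}
\newcommand{\SHK}{\mathsf{S\!H\!K}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\cone}{\mathfrak C}
\newcommand{\hm}{\mathfrak h}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{Geodesic convexity generates EVI flows\\
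in Hellinger--Kantorovich geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laschos and Mielke, and then Laschos (arXiv:2611.40057), solved the evolution
variational inequality (EVI) on the Hellinger--Kantorovich space
$(\calM(X),\HK)$ and on its sphere $(\calP(X),\SHK)$ for classes of internal
energies on convex sets $X\subset\R^d$. For general functionals, flows were
known on the cone over a compact convex set of diameter less than $\pi/2$.
We remove the restrictions on the functional and on the domain.

Every proper lower semicontinuous functional that is geodesically
$\lambda$-convex generates an $\EVI_\lambda$ flow, on the cone, on the sphere,
and also on the Wasserstein space. The base may be a closed convex subset of a
separable Hilbert space, any complete Riemannian manifold, a locally compact
$\mathrm{CAT}(\kappa)$ space, a Euclidean simplicial complex of any dimension,
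or an $\mathrm{RCD}(K,N)$ space. If convexity holds only on sublevels, so does
the EVI. The proof rests on a first-order inequality for adjacent angles, which
yields flows in every complete metric space and passes from a base to its cone
and to its spaces of measures. Among finite-dimensional normed bases the
conclusion holds exactly for the Euclidean ones. Over locally compact bases the
minimizing movement scheme for $\HK$ and $\SHK$ is solvable and converges.
\end{abstract}

\section{Introduction}

\subsection{The starting point}

The Hellinger--Kantorovich distance $\HK$ turns the finite nonnegative
measures on a metric space $X$ into a cone, whose base is the set of
probabilities with the spherical distance $\SHK$ \cite{LMS18,LaM19}. Gradient
flows for these distances are reaction--diffusion equations. The strongest
notion of gradient flow of a functional $\phi$ on a metric space $(Y,\sfd)$ is
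the evolution variational inequality
\begin{equation}\label{eq:EVI}
 \frac12\frac{\mathrm d^+}{\mathrm dt}\sfd^2(u(t),w)
 +\frac\lambda2\sfd^2(u(t),w)\le\phi(w)-\phi(u(t))
 \qquad\text{for all observers }w .
\end{equation}
If it can be solved from every point, then $\phi$ is geodesically
$\lambda$-convex \cite{DS08}. Whether the converse holds depends on $Y$. The
classical proofs need the squared distance to be convex along suitable curves
\cite{May98,AGS05}, or semiconcave \cite{Sav07}. Neither route is available on
the whole of $\calM(X)$.

\subsection{What was known}

For $X\subset\R^d$ compact and convex, $\HK^2$ is semiconcave on sets of
measures with two-sided density bounds. Laschos and Mielke \cite{LaM22} showed
that the minimizing movements of an internal energy $\int E(\rho)\dd x$ stay in
such sets, and obtained flows in this way. Laschos \cite{La1} corrected that
proof and extended it to unbounded convex domains: on the cone if
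$E'(0^+)>-\infty$, on the sphere if $E'$ is bounded, and on sublevels for sums
of powers \cite[Thms.~5.22, 6.1, 7.1, 8.7]{La1}. These arguments are tied to
internal energies and to Lebesgue measure.

The closest result for general functionals is in \cite{La2}, where the squared
distance is split into a semiconvex and a semiconcave part. This gives flows on
$\calM(X)$ for compact convex $X\subset\R^d$ with
$\operatorname{diam}X<\pi/2$, and on the Wasserstein spaces of finite complexes
of dimension at most two. Over the hyperbolic plane that paper shows that the
splitting fails, and obtains Wasserstein flows by another argument for finite
continuous energies and for potential and interaction energies. Wasserstein
spaces over compact Alexandrov spaces were treated in \cite{Oht09,GO12}; see
also the announcement \cite{Sav07}.

\subsection{Convexity is enough}

Our only geometric hypothesis is the \emph{adjacent angle condition} (AAC) of
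Definition~\ref{def:AAC}. By Proposition~\ref{prop:bases} it holds for each of
the following spaces:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item spaces whose curvature is bounded below near each point, such as closed
 convex subsets of Hilbert spaces and \emph{all} complete Riemannian manifolds;
\item locally compact spaces whose curvature is bounded above near each point,
 such as locally finite metric graphs;
\item spaces all of whose blow-ups are cones with apex at the base point, such
 as locally finite Euclidean simplicial complexes and manifolds with a
 continuous Riemannian metric;
\item $\mathrm{RCD}(K,N)$ spaces with $N<\infty$ and full support.
\end{enumerate}

\begin{theorem}[Generation]\label{thm:main}
Let $X$ be a complete separable geodesic space that satisfies the AAC, and let
$Y$ be one of
\[
 (\calM(X),\HK),\qquad(\calP(X),\SHK),\qquad(\calP_2(X),W_2).
\]
Let $\phi:Y\to(-\infty,\infty]$ be proper and lower semicontinuous, and let
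$\lambda\in\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If any two points of $\dom\phi$ are joined by at least one geodesic with
 \begin{equation}\label{eq:convex}
  \phi(\gamma_s)\le(1-s)\phi(\gamma_0)+s\phi(\gamma_1)
  -\frac\lambda2s(1-s)\sfd^2(\gamma_0,\gamma_1)\qquad(0\le s\le1),
 \end{equation}
 then $\phi$ has a unique $\EVI_\lambda$ flow on $\overline{\dom\phi}$.
\item If $\dom\phi$ is dense, the converse holds, and both properties are
 equivalent to \eqref{eq:convex} along every geodesic.
\item If such geodesics exist only between points of a nonempty sublevel
 $\{\phi\le c\}$, there is a unique $\EVI_\lambda$ flow on that sublevel, with
 observers in it. The flows for different levels agree where both are defined.
\end{enumerate}
\end{theorem}

No compactness, density bound or reference measure is involved. The existence
and uniqueness assertions of \cite[Thms.~5.22, 6.1, 7.1, 8.7]{La1} follow from
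the convexity of the energies considered there. Problems~3 and~5 of
\cite[Sec.~9]{La1} ask for flows with $E'(0^+)=-\infty$ on unbounded domains and
with other reference measures. For these, and for constraints, potentials and
interactions, only convexity and lower semicontinuity remain to be checked. We
do not reprove the exhaustion rates of \cite{La1} or the first-order error
estimates of \cite{La2}.

Some hypothesis on $X$ is needed: for a norm on $\R^n$, statement~(i) holds for
all $\phi$ and $\lambda$ if and only if the norm is Euclidean
(Proposition~\ref{prop:norm}).

\subsection{The mechanism}

\emph{One explicit step.} From a point $y$ of finite slope we follow a single
geodesic $\sigma$ of almost steepest descent. If $\phi$ decreases along a
geodesic $\gamma$ that leaves $\sigma_t$ for an observer $w$, the slope bound at
$y$ forces $\gamma$ to move away from $y$. The AAC then says that $\sigma$ moves
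towards $w$ at the corresponding rate. This is the EVI along $\sigma$, with a
small error that is uniform in $w$.

\emph{From steps to flows.} The length of a step is not controlled, and its
endpoint may have infinite slope. At such a point we make a short jump and
charge its error to the energy that it dissipates. An ordering principle shows
that steps and jumps reach every time.

\emph{Why the condition passes to measures.} The AAC is an upper bound for a
sum of two squared distances, so it can be integrated against a coupling. It
concerns one fixed geodesic as $t\downarrow0$, so dominated convergence takes the
place of a uniform curvature bound. The apex of the cone does no harm, because
a geodesic that starts there is radial.

Several ingredients are borrowed. The AAC is related to the local angle
condition of Savar\'e \cite{Sav07}, transferred to $\HK$ in \cite{LaM19}, and to
the commutativity of Ohta and P\'alfia \cite{OP17}; unlike these it is not
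combined with a second-order bound. Gradient curves of locally Lipschitz
functions were built from steepest directions in \cite{PP95,Lyt06}. Passing from
one infinitesimal step to a semigroup follows the idea of Kobayashi's tangency
condition \cite{Kob75}, and the ordering argument is that of Brezis and Browder
\cite{BB76}. The comparison on a time grid is as in \cite[Lemma~6.4]{La1}. The
splitting of tangents is used in \cite{NPS25} to prove infinitesimal
Hilbertianity.

\subsection{What each section does}

Section~\ref{sec:prelim} states the quoted results and defines the AAC.
Section~\ref{sec:abstract} proves generation in a complete metric space with
the AAC. Section~\ref{sec:transfer} carries the AAC to cones and to spaces of
measures and proves Theorem~\ref{thm:main}. Section~\ref{sec:bases} treats the
bases (B1)--(B4) and normed spaces, Section~\ref{sec:mm} the minimizing movement
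scheme, and Section~\ref{sec:open} what remains open.

\section{Geometry and evolution inequalities}\label{sec:prelim}

Geodesics are minimising and have constant speed. Their domain is $[0,1]$
unless another is named.

\subsection{Convexity and EVI}

Let $(Y,\sfd)$ be complete and $\phi:Y\to(-\infty,\infty]$ proper and lower
semicontinuous. For $c\in(-\infty,\infty]$ put
$D_c=\{\phi<\infty\}\cap\{\phi\le c\}$. A geodesic satisfying \eqref{eq:convex}
is \emph{admissible}. We call $\phi$ \emph{$\lambda$-convex on $D_c$} if any two
points of $D_c$ are joined by an admissible geodesic; this geodesic may leave
$D_c$. Throughout, $\ell=|\lambda|$, and
$|\partial\phi|(x)=\limsup_{z\to x}(\phi(x)-\phi(z))^+/\sfd(x,z)$ is the slope,
set to $0$ at isolated points.

An \emph{$\EVI_\lambda$ solution on $D_c$} is a continuous curve
$u:(0,\infty)\to D_c$ satisfying \eqref{eq:EVI} for all $t>0$ and $w\in D_c$,
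with the upper right Dini derivative. It starts at $u_0$ if $u(t)\to u_0$ as
$t\downarrow0$. An \emph{$\EVI_\lambda$ flow} is a semigroup $(S_t)$ of
continuous maps of $\overline{D_c}$ whose trajectories are solutions starting at
their initial points. The following facts are stated for $c=\infty$; for finite
$c$ we apply (a) and (b) to the complete space $D_c$.

\begin{theorem}[{\cite[Thms.~3.5, 3.10, 5.9, Cors.~3.8, 5.6]{MuS20}}]
\label{thm:MS}\leavevmode
\begin{enumerate}
\item Solutions are locally Lipschitz on $(0,\infty)$, and two solutions
 starting at $u_0,v_0$ satisfy
 $\sfd(u(t),v(t))\le\ee^{-\lambda t}\sfd(u_0,v_0)$.
\item If a solution starts at every point of $\dom\phi$, there is a unique
 $\EVI_\lambda$ flow on $\overline{\dom\phi}$.
\item If this flow exists, every geodesic in $\overline{\dom\phi}$ with
 endpoints in $\dom\phi$ is admissible.
\item Let $Y$ be geodesic, let $\phi$ be $\lambda$-convex on $\dom\phi$, and
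 let the flow exist. If $U^0\in\dom\phi$ and $U^n$ minimises
 $\phi+\sfd^2(U^{n-1},\cdot)/(2\tau)$ for $n\ge1$, then
 $\sup_{t\le T}\sfd(S_tU^0,U^{\lceil t/\tau\rceil})$ is $O(\tau^{1/4})$ as
 $\tau\downarrow0$, and $O(\tau^{1/2})$ if $|\partial\phi|(U^0)<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Cones and spaces of measures}\label{ss:measures}

The cone $\cone(Z)$ over a metric space $Z$ consists of the points $[z,r]$,
$r\ge0$, with all $[z,0]$ identified with the apex $\mathfrak o$, and
\[
 \sfd_\cone^2([z_0,r_0],[z_1,r_1])
 =r_0^2+r_1^2-2r_0r_1\cos\min\{\sfd(z_0,z_1),\pi\}.
\]
If $\zeta$ is a unit-speed geodesic in $Z$ of length less than $\pi$, then
$r\ee^{\mathrm i\vartheta}\mapsto[\zeta(\vartheta),r]$ embeds a planar sector
isometrically. Every geodesic of the cone is a straight segment in such a
sector, possibly a degenerate one, or passes through the apex along two rays
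that form a line \cite[Prop.~I.5.10]{BH99}.

Let $Z$ and $X$ be complete, separable and geodesic. Then so are their cones and
the spaces of measures below. A \emph{geodesic plan} is a probability $\Pi$ on
the Polish space of geodesics; we write $e_s(\omega)=\omega_s$ and $|\omega'|$
for the speed. We use three facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Every geodesic of speed $a$ in $(\calP_2(Z),W_2)$ has the form
 $(e_s)_\#\Pi$ with $\int|\omega'|^2\dd\Pi=a^2$ \cite{Lis07}.
\item For $\alpha\in\calP_2(\cone(X))$ let $\hm\alpha\in\calM(X)$ be the image
 of $r^2\alpha$ under $[x,r]\mapsto x$. Then
 $\HK(\hm\alpha,\hm\alpha')\le W_2(\alpha,\alpha')$, and every $\HK$ geodesic of
 speed $a$ has the form $\hm(e_s)_\#\Pi$ with a geodesic plan on $\cone(X)$ such
 that $\int|\omega'|^2\dd\Pi=a^2$ \cite[Cor.~7.7, Thm.~8.6]{LMS18}.
\item The map $[\nu,r]\mapsto r^2\nu$ is an isometry from the cone over
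 $(\calP(X),\SHK)$ onto $(\calM(X),\HK)$, and $\SHK\le\pi/2$
 \cite[Thm.~3.4]{LaM19}.
\end{enumerate}

\subsection{The adjacent angle condition}

\begin{definition}\label{def:AAC}
Let $0<\theta\le\eta\le1$ and $0<t\le\frac12$. For a geodesic $\sigma$ of speed
$a$ and a geodesic $\gamma$ of speed $b$ with $\gamma_0=\sigma_t$, put
\begin{equation}\label{eq:Q}
 Q(\sigma,\gamma,t)
 =\frac{\sfd^2(\sigma_{t+\theta t},\gamma_t)+\sfd^2(\sigma_0,\gamma_{\theta t})}{t^2}
 -(1+2\eta\theta)(a^2+b^2),
\end{equation}
and let $q_t(\sigma)=\sup_\gamma Q(\sigma,\gamma,t)^+$. The space satisfies
$\mathrm A(\eta,\theta)$ if $q_t(\sigma)\to0$ as $t\downarrow0$ for every
geodesic $\sigma$. It satisfies the \emph{adjacent angle condition} if for every
$\eta\in(0,1]$ there is $\theta\in(0,\eta]$ such that $\mathrm A(\eta,\theta)$
holds.
\end{definition}

To explain the name, let $\psi$ be the Euclidean comparison angle at $\sigma_t$
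between $\sigma_{t+\theta t}$ and $\gamma_t$, and $\psi'$ the one between
$\sigma_0$ and $\gamma_{\theta t}$. The law of cosines gives
\begin{equation}\label{eq:angles}
 Q=(\theta^2-2\eta\theta)(a^2+b^2)-2\theta ab\,(\cos\psi+\cos\psi').
\end{equation}
So the condition asks that $\psi+\psi'\le\pi$, up to a small error.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Always $Q\le4a^2$, and $Q\le0$ if $b\ge4a/\eta$.
\item If $\sigma$ is a geodesic of a cone that starts at the apex, then
 $Q\le0$.
\item If $\mathrm A(\eta,\theta)$ holds, the same limit holds for geodesics
 $\sigma,\gamma$ defined on a common interval $[0,s_0]$. The condition is
 invariant under scaling of the metric, and it holds if every point has a
 neighbourhood in which it holds.
\item For a geodesic $\gamma$ of speed $b$ and any point $z$, the function
 $s\mapsto(\sfd^2(z,\gamma_s)-s^2b^2)/s$ is nonincreasing for $s>0$.
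\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:angles} and $\theta\le\eta$, we have
$Q\le\theta b(4a-\eta b)\le4a^2$.

(b) The curve $\sigma$ runs along a ray. By the description of cone geodesics,
this ray and $\gamma$ lie in a common flat sector or line. Hence
$\psi+\psi'=\pi$.

(c) Replacing $\sigma_s,\gamma_s,t$ by $\sigma_{s_0s},\gamma_{s_0s},t/s_0$
multiplies $Q$ by $s_0^2$. Scaling the metric also multiplies $Q$ by a constant.
By (a) only speeds $b\le4a/\eta$ matter, so for small $s_0$ and $t$ the
restricted curves lie in any given neighbourhood of $\sigma_0$.

(d) For $s<s'$ we have $\sfd(z,\gamma_{s'})\le\sfd(z,\gamma_s)+(s'-s)b$. By the
Cauchy--Schwarz inequality,
$\sfd^2(z,\gamma_{s'})/s'\le\sfd^2(z,\gamma_s)/s+(s'-s)b^2$.
\end{proof}

\section{The abstract generation theorem}\label{sec:abstract}

\begin{theorem}\label{thm:abstract}
Let $(Y,\sfd)$ be a complete metric space that satisfies the AAC. Let $\phi$ be
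lower semicontinuous and $\lambda$-convex on $D=D_c\ne\emptyset$, where
$c\in(-\infty,\infty]$. Then there is a unique $\EVI_\lambda$ flow on
$\overline D$, and $\phi(S_tx)\le\phi(x)$ for $x\in D$.
\end{theorem}

These hypotheses are in force throughout the section. The AAC enters only in
Proposition~\ref{prop:step}. We begin with two standard lower bounds.

\begin{lemma}\label{lem:lower}
Let $x\in D$.
\begin{enumerate}
\item If $g=|\partial\phi|(x)<\infty$, then
 $\phi(w)\ge\phi(x)-g\,\sfd(x,w)+\frac\lambda2\sfd^2(x,w)$ for $w\in D$, and
 $\phi(z)\ge\phi(x)-g\,\sfd(x,z)-\frac\ell2\sfd^2(x,z)$ for all $z\in Y$.
\item There is $C$ such that
 $\phi(z)\ge\phi(x)-C(1+\sfd(x,z))-\frac\ell2\sfd^2(x,z)$ for all $z\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points outside $D$ have energy at least $\phi(x)$, so we only consider points of
$D$. Take an admissible geodesic from $x$ to such a point. For (a), subtract
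$\phi(x)$ in \eqref{eq:convex}, divide by $s$ and let $s\downarrow0$. For (b),
choose $\rho>0$ with $\phi\ge\phi(x)-1$ on the closed ball of radius $\rho$ about
$x$. If $\sfd(x,z)>\rho$, use \eqref{eq:convex} with $s=\rho/\sfd(x,z)$.
\end{proof}

\subsection{One explicit step}

\begin{proposition}\label{prop:step}
Let $y\in D$ have finite slope $g$, and let $\eps>0$. There is a geodesic
$\sigma:[0,h_0]\to D$ of speed $g$, with $h_0>0$ and $\sigma_0=y$, such that for
all $h\in(0,h_0]$ and all $w\in D$ we have $\phi(\sigma_h)\le\phi(y)$ and
\begin{equation}\label{eq:step}
 \frac{\sfd^2(\sigma_h,w)-\sfd^2(y,w)}h
 \le2\big(\phi(w)-\phi(y)\big)-\lambda\sfd^2(y,w)+\eps\big(1+\sfd^2(y,w)\big).
\end{equation}
\end{proposition}

\begin{proof}
If $g=0$, the constant curve works by Lemma~\ref{lem:lower}(a). Let $g>0$.
Choose $\eta\in(0,1]$ with $4\eta(1+g^2)\le\eps$, then $\theta$ with
$\mathrm A(\eta,\theta)$, and put $\delta=\min\{\eta\theta,g^2\}$.

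\emph{Step 1 (the direction).} By the definition of the slope there is $w_0$
such that $\rho=\sfd(y,w_0)$ satisfies
\[
 0<\rho\le g,\qquad \ell\rho\le\delta/g,\qquad
 \phi(y)-\phi(w_0)\ge\big(g-\delta/(2g)\big)\rho .
\]
Then $w_0\in D$. Let $\sigma$ be an admissible geodesic from $y$ to $w_0$,
reparametrised with speed $g$ on $[0,s_0]$, where $s_0=\rho/g\le1$. By
\eqref{eq:convex},
\begin{equation}\label{eq:descent}
 \phi(\sigma_t)\le\phi(y)-(g^2-\delta)t\le\phi(y)\qquad(0\le t\le s_0).
\end{equation}

\emph{Step 2 (looking backward).} Fix $w\in D$ and $0<t\le s_0/2$. Let $\gamma$
be an admissible geodesic from $\sigma_t$ to $w$, and put
\[
 k=\theta t,\qquad F(s)=\sfd^2(\sigma_s,w),\qquad b^2=F(t),\qquad
 B=\phi(w)-\phi(\sigma_t)-\tfrac\lambda2b^2 .
\]
By \eqref{eq:convex} and \eqref{eq:descent},
\[
 \phi(\gamma_k)\le\phi(y)-(g^2-\delta)t+kB+\tfrac\ell2t^2b^2 .
\]
Lemma~\ref{lem:lower}(a) at $y$, Young's inequality and
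$\sfd^2(y,\gamma_k)\le2t^2(g^2+b^2)$ give
\[
 \phi(\gamma_k)\ge\phi(y)-\frac{g^2t}2-\frac{\sfd^2(y,\gamma_k)}{2t}
 -\ell t^2(g^2+b^2).
\]
Comparing the two bounds,
\begin{equation}\label{eq:back}
 t^{-2}\sfd^2(\sigma_0,\gamma_k)\ge g^2-2\delta-2\theta B-3\ell t(g^2+b^2).
\end{equation}

\emph{Step 3 (looking forward).} Lemma~\ref{lem:basic}(d), with
$z=\sigma_{t+k}$ and the parameters $t$ and $1$, gives
\begin{equation}\label{eq:forward}
 t^{-2}\sfd^2(\sigma_{t+k},\gamma_t)\ge b^2+\frac{F(t+k)-F(t)}t .
\end{equation}
By $\mathrm A(\eta,\theta)$ and Lemma~\ref{lem:basic}(c) there is $t_0>0$,
independent of $w$, such that for $t\le t_0$ the left-hand sides of
\eqref{eq:back} and \eqref{eq:forward} add up to at most
$(1+2\eta\theta)(g^2+b^2)+\eta\theta$. We may assume $3\ell t_0\le\eta\theta$.
Adding and dividing by $\theta$, we get
\[
 \frac{F(t+k)-F(t)}k\le2B+3\eta(1+g^2+b^2).
\]

\emph{Step 4 (summation).} Uniformly in $w$ we have
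$b^2=F(0)+O(t)(1+F(0))$, and Lemma~\ref{lem:lower}(a) gives
$\phi(\sigma_t)\ge\phi(y)-O(t)$. So there is $h_0\in(0,t_0]$ such that, for
$t\le h_0$ and all $w\in D$,
\[
 \frac{F((1+\theta)t)-F(t)}{\theta t}
 \le2\big(\phi(w)-\phi(y)\big)-\lambda F(0)+4\eta\big(1+g^2+F(0)\big).
\]
Multiply by $\theta t$ and sum over $t=h(1+\theta)^{-n}$, $n\ge1$. The left-hand
side telescopes to $F(h)-F(0)$, and the factors $\theta t$ add up to $h$. This
is \eqref{eq:step}.
\end{proof}

\subsection{From steps to flows}

We use the EVI in exponential form, because that form is transitive along
chains of decreasing energy. Put $I(s,t)=\int_s^t\ee^{\lambda r}\dd r$.

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Fix $T>0$ with $\ell T\le\frac13$, so that $\ee^{\ell T}\le\frac32$, and let
$x_0\in D$. Write $\bar B_R$ for the closed ball about $x_0$ and
$K=\phi(x_0)-\inf_{\bar B_R}\phi$. By Lemma~\ref{lem:lower}(b) we can fix $R$ so
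large that $3TK<R^2$. Put $G(w)=1+\sfd^2(x_0,w)$. The constants $C$ below depend
only on $T,R,K,\lambda$.

\emph{Step 1 (an order).} Let $0<\eps\le1$. On the set of pairs $(t,y)$ with
$t\in[0,T]$, $y\in\bar B_R$ and $\phi(y)\le\phi(x_0)$, write
$(s,x)\preceq(t,y)$ if $s\le t$, $\phi(y)\le\phi(x)$, and for all $w\in D$
\begin{equation}\label{eq:order}
\begin{split}
 \ee^{\lambda t}\sfd^2(y,w)-\ee^{\lambda s}\sfd^2(x,w)
 \le{}&2I(s,t)\big(\phi(w)-\phi(y)\big)\\
 &+\eps\,G(w)\big(t-s+\phi(x)-\phi(y)\big).
\end{split}
\end{equation}
The relation is reflexive. It is transitive because the right-hand side
increases when $\phi(y)$ decreases. Put $H(t,y)=t-\phi(y)$, a bounded function.
The choice $w=x$ shows that $(s,x)\preceq(t,y)$ implies
\begin{equation}\label{eq:holder}
 \sfd^2(x,y)\le3K(t-s)+C\eps,\qquad
 \sfd^2(x,y)\le C\big(H(t,y)-H(s,x)\big).
\end{equation}
We take $\eps$ so small that $3KT+C\eps<R^2$. Then every successor of $(0,x_0)$
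lies in the open ball.

\emph{Step 2 (maximal elements).} Let $(0,x_0)\preceq(s,x)$ and $s<s'\le T$. In
this step and the next we consider only pairs with time at most $s'$. Put
$z_0=(s,x)$ and choose $z_{n+1}\succeq z_n$ with
\[
 H(z_{n+1})\ge\sup\{H(z):z\succeq z_n\}-2^{-n}.
\]
By \eqref{eq:holder} and completeness, $z_n$ converges to some $z_*=(t,y)$.
Lower semicontinuity gives $z_n\preceq z_*$ for all $n$. If $z\succeq z_*$, then
$H(z)\le H(z_{n+1})+2^{-n}\le H(z_*)+2^{-n}$ for all $n$. Hence $H(z)=H(z_*)$,
and so $z=z_*$. Thus $z_*$ is maximal.

\emph{Step 3 (the maximal element has time $s'$).} For $y'\in\bar B_R$ and
$w\in D$,
\[
 \sfd^2(y',w)-\sfd^2(y,w)\le(2R+1)\,G(w)\,\sfd(y,y').
\]
Hence $(t,y)\preceq(t,y')$ whenever $\phi(y)-\phi(y')\ge L\,\sfd(y,y')$, where
$L=\frac32(2R+1)/\eps$. Since $z_*$ is maximal and $y$ lies in the open ball,
$|\partial\phi|(y)\le L$.

Suppose $t<s'$, and apply Proposition~\ref{prop:step} at $y$ with a parameter
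$\eps'$. Write $\Delta=\sfd^2(\sigma_h,w)-\sfd^2(y,w)$, which is
$O(h)(1+\sfd^2(y,w))$ uniformly in $w$. We have
\[
 \ee^{\lambda h}\sfd^2(\sigma_h,w)-\sfd^2(y,w)
 =\ee^{\lambda h}\Delta+\lambda I(0,h)\sfd^2(y,w),\qquad
 \ee^{\lambda h}=I(0,h)/h+O(h).
\]
Multiplying \eqref{eq:step} by $I(0,h)$ and using $\phi(\sigma_h)\le\phi(y)$,
we obtain
\[
 \ee^{\lambda h}\sfd^2(\sigma_h,w)-\sfd^2(y,w)
 \le2I(0,h)\big(\phi(w)-\phi(\sigma_h)\big)
 +\big(\eps'+O(h)\big)h\big(1+\sfd^2(y,w)\big).
\]
Now multiply by $\ee^{\lambda t}$ and use $1+\sfd^2(y,w)\le2(1+R^2)G(w)$. For
small $\eps'$ and $h$ this gives $(t,y)\preceq(t+h,\sigma_h)$, contrary to
maximality. So $t=s'$.

\emph{Step 4 (Cauchy property).} Choose admissible values
$\eps_n\downarrow0$. By Steps~2 and~3 there is a map $u^n$ on the grid
$\{jT2^{-n}:0\le j\le2^n\}$ with $u^n(0)=x_0$ whose graph is increasing for the
order with $\eps=\eps_n$. Let $m\ge n$, $h=T2^{-n}$, $t_j=jh$, and put
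\[
 u_j=u^n(t_j),\qquad v_j=u^m(t_j),\qquad
 A_j=\ee^{2\lambda t_j}\sfd^2(u_j,v_j).
\]
Both chains satisfy \eqref{eq:order} with $\eps_n$. Use it on $[t_j,t_{j+1}]$
for $u$ with the observer $v_j$, multiplied by $\ee^{\lambda t_j}$, and for $v$
with the observer $u_{j+1}$, multiplied by $\ee^{\lambda t_{j+1}}$. In the sum
the terms with $\sfd^2(u_{j+1},v_j)$ cancel. The energy terms add up to
\[
 2I(t_j,t_{j+1})\Big[\ee^{\lambda t_j}\big(\phi(v_j)-\phi(v_{j+1})\big)
 +\big(\ee^{\lambda t_{j+1}}-\ee^{\lambda t_j}\big)
 \big(\phi(u_{j+1})-\phi(v_{j+1})\big)\Big].
\]
All energies lie in an interval of length $K$. Therefore
\[
 A_{j+1}-A_j\le C(h+\eps_n)
 \big(h+\phi(u_j)-\phi(u_{j+1})+\phi(v_j)-\phi(v_{j+1})\big).
\]
Summing from $A_0=0$ gives $A_j\le C(2^{-n}+\eps_n)$. Thus $u^n(t)$ converges to
a point $u(t)$ for every $t$ in the union of the grids.

\emph{Step 5 (the limit).} By \eqref{eq:holder},
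$\sfd^2(u(s),u(t))\le3K|t-s|$, so $u$ extends continuously to $[0,T]$. By lower
semicontinuity, $\phi(u(t))\le\phi(x_0)$ and
\[
 \ee^{\lambda t}\sfd^2(u(t),w)-\ee^{\lambda s}\sfd^2(u(s),w)
 \le2I(s,t)\big(\phi(w)-\phi(u(t))\big)\qquad(0\le s<t\le T,\ w\in D).
\]
Divide by $t-s$ and let $t\downarrow s$. Lower semicontinuity gives
\eqref{eq:EVI} at every $s\in[0,T)$. Since $T$ does not depend on $x_0$, we may
restart at $u(T)$ and obtain a solution on $[0,\infty)$.
Theorem~\ref{thm:MS}(a) and (b) complete the proof.
\end{proof}

\section{From the base to the cone and the sphere}\label{sec:transfer}

All transfers in this section keep the pair $(\eta,\theta)$. By
Lemma~\ref{lem:basic}(a) we may assume $a>0$ and $b\le4a/\eta$ whenever this is
convenient.

\subsection{Cones}

\begin{proposition}\label{prop:cone}
A metric space $Z$ satisfies $\mathrm A(\eta,\theta)$ if and only if $\cone(Z)$
does.
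\end{proposition}

\begin{proof}
The constants in the $O$-terms depend on $\sigma$ and $\eta$, but not on
$\gamma$.

\emph{From the base to the cone.} If $\sigma$ starts at the apex, use
Lemma~\ref{lem:basic}(b). Otherwise let $r>0$ be the radius of $\sigma_0$. For
small $s_0$ and $t$, both $\sigma$ and $\gamma$ stay within distance $r/2$ of
$\sigma_0$ on $[0,s_0]$, so there they are segments in flat sectors. In polar
coordinates such a segment has smooth radius and angle. Hence there are numbers
$v,v'$ and geodesics $\bar\sigma,\bar\gamma$ in $Z$, of speeds $\beta,\beta'$ and
defined on a common interval independent of $t$ and $\gamma$, such that
\[
 \sigma_s=\big[\bar\sigma_{s+O(s^2)},\,r+vs+O(s^2)\big],\qquad
 \gamma_s=\big[\bar\gamma_{s+O(s^2)},\,r+vt+v's+O(t^2+s^2)\big],
\]
\[
 a^2=v^2+r^2\beta^2,\qquad b^2=v'^2+r^2\beta'^2+O(t).
\]
Moreover $\bar\gamma_0=\bar\sigma_{t'}$ with $t'=t+O(t^2)$. For points within
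$O(t)$ of $\sigma_0$,
\[
 \sfd_\cone^2([z_0,r_0],[z_1,r_1])=(r_0-r_1)^2+r^2\sfd^2(z_0,z_1)+O(t^3).
\]
The radial parts contribute
$(\theta v-v')^2+(v+\theta v')^2=(1+\theta^2)(v^2+v'^2)$ to the quotient in
\eqref{eq:Q}, up to $O(t)$. Therefore
$Q(\sigma,\gamma,t)\le r^2Q(\bar\sigma,\bar\gamma,t')+O(t)$, and
Lemma~\ref{lem:basic}(c) applies.

\emph{From the cone to the base.} Given $\sigma,\gamma$ in $Z$ and small $t$,
put $t'=\tan(at)/a$, $\rho=1/\cos(at)$ and
\[
 \hat\sigma_s=\big[\sigma_{\arctan(as)/a},\sqrt{1+a^2s^2}\,\big],\qquad
 \hat\gamma_s=\big[\gamma_{\arctan(bs)/b},\rho\sqrt{1+b^2s^2}\,\big],
\]
where $\hat\gamma$ is constant if $b=0$. These are segments in flat sectors, of
speeds $a$ and $\rho b$, and $\hat\gamma_0=\hat\sigma_{t'}$. For $s=O(t)$ they
are within $O(t^2)$ of $[\sigma_s,1]$ and $[\gamma_s,1]$. Also $t'=t+O(t^3)$ and
$\sfd_\cone([z_0,1],[z_1,1])=2\sin(\sfd(z_0,z_1)/2)$ for nearby points. Hence
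$Q(\sigma,\gamma,t)\le q_{t'}(\hat\sigma)+O(t)$.
\end{proof}

\subsection{Spaces of measures}

\begin{proposition}\label{prop:W2}
If a complete separable geodesic space $Z$ satisfies $\mathrm A(\eta,\theta)$,
so does $(\calP_2(Z),W_2)$.
\end{proposition}

\begin{proof}
Represent $\sigma$ and $\gamma$ by plans $\Pi$ and $\Pi'$ as in (F1). Since
$(e_t)_\#\Pi=(e_0)_\#\Pi'$, the gluing lemma gives a coupling $\Sigma$ of $\Pi$
and $\Pi'$ concentrated on pairs $(\omega,\tilde\omega)$ with
$\tilde\omega_0=\omega_t$. The two squared distances in \eqref{eq:Q} are at most
the $\Sigma$-integrals of the corresponding squared distances in $Z$, while
$a^2$ and $b^2$ equal the integrals of the squared speeds. Thus
\[
 Q(\sigma,\gamma,t)\le\int Q(\omega,\tilde\omega,t)\dd\Sigma
 \le\int q_t(\omega)\dd\Pi(\omega).
\]
Here $q_t$ is universally measurable, since its strict superlevel sets are
projections of Borel sets. The last integral does not depend on $\gamma$. It
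tends to zero by dominated convergence, because $q_t(\omega)\le4|\omega'|^2$.
\end{proof}

For $\HK$ we must lift a geodesic from a prescribed starting point. An atom at
the apex provides room for the mass that the geodesic creates from nothing.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\gamma$ be an $\HK$ geodesic, and let $\alpha\in\calP_2(\cone(X))$ satisfy
$\hm\alpha=\gamma_0$ and $m:=\alpha(\{\mathfrak o\})>0$. Then there is a $W_2$
geodesic $\tilde\gamma$ of the same speed with $\tilde\gamma_0=\alpha$ and
$\hm\tilde\gamma_s=\gamma_s$.
\end{lemma}

\begin{proof}
Let $\Pi$ represent $\gamma$ as in (F2), and write
$\omega_0=[x(\omega),r(\omega)]$. The dilations
$\mathsf D_\rho[x,r]=[x,\rho r]$ act on geodesics. Let $\Pi_1$ be the image of
$r^2\Pi|_{\{r>0\}}$ under $\omega\mapsto\mathsf D_{1/r(\omega)}\omega$. Its image
under $x(\cdot)$ is $\gamma_0$, so it disintegrates as
$\Pi_1=\int\Pi^x\dd\gamma_0(x)$, with probabilities $\Pi^x$ on geodesics that
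start at $[x,1]$. Let $\Pi_0$ be $\Pi|_{\{r=0\}}$, completed to a probability by
an atom at the constant geodesic $\mathfrak o$. Put
\[
 \tilde\Pi=\int_{\{r>0\}}(\mathsf D_r)_\#\Pi^x\dd\alpha([x,r])
 +m\,(\mathsf D_{1/\sqrt m})_\#\Pi_0 .
\]
Then $(e_0)_\#\tilde\Pi=\alpha$. If $F:\omega\mapsto F(\omega)\in[0,\infty)$ is
Borel and $F(\mathsf D_\rho\omega)=\rho^2F(\omega)$, then $\hm\alpha=\gamma_0$
gives
\[
 \int F\dd\tilde\Pi=\int F\dd\Pi_1+\int F\dd\Pi_0=\int F\dd\Pi .
\]
Consequently $\tilde\gamma_s=(e_s)_\#\tilde\Pi$ satisfies
$\hm\tilde\gamma_s=\gamma_s$, and $\int|\omega'|^2\dd\tilde\Pi=b^2$, where $b$ is
the speed of $\gamma$. So
$W_2(\tilde\gamma_s,\tilde\gamma_{s'})\le b|s-s'|$, and equality follows from
(F2).
\end{proof}

\begin{proposition}\label{prop:HK}
If a complete separable geodesic space $X$ satisfies $\mathrm A(\eta,\theta)$,
so do $(\calM(X),\HK)$ and $(\calP(X),\SHK)$.
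\end{proposition}

\begin{proof}
By Propositions~\ref{prop:cone} and~\ref{prop:W2}, $\calP_2(\cone(X))$ satisfies
the condition. Let $\Pi$ represent an $\HK$ geodesic $\sigma$ as in (F2). Then
$\tilde\sigma_s=\frac12\delta_{\mathfrak o}
+\frac12(\mathsf D_{\sqrt2})_\#(e_s)_\#\Pi$ is a $W_2$ geodesic of the same
speed with $\hm\tilde\sigma_s=\sigma_s$. By Lemma~\ref{lem:lift}, every geodesic
$\gamma$ from $\sigma_t$ lifts to a geodesic $\tilde\gamma$ from
$\tilde\sigma_t$ of the same speed. Since $\hm$ does not increase distances,
\[
 Q(\sigma,\gamma,t)\le Q(\tilde\sigma,\tilde\gamma,t)\le q_t(\tilde\sigma)
 \longrightarrow0 .
\]
The statement for the sphere follows from (F3) and
Proposition~\ref{prop:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:W2} and~\ref{prop:HK}, the complete space $Y$
satisfies the AAC. Theorem~\ref{thm:abstract} gives (i) and the flow in (iii).
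Suppose that $\phi$ is $\lambda$-convex on $D_c$ and $\lambda'$-convex on
$D_{c'}$, with $c<c'$. A trajectory of the second flow that starts in $D_c$
stays there. So both flows solve $\EVI_{\min\{\lambda,\lambda'\}}$ on $D_c$, and
they agree by Theorem~\ref{thm:MS}(a). Part (ii) follows from (i) and
Theorem~\ref{thm:MS}(c), since $Y$ is geodesic.
\end{proof}

\section{Base spaces}\label{sec:bases}

\subsection{Four classes with the adjacent angle condition}

Curvature bounds are meant in the sense of Alexandrov. A \emph{blow-up} at $x$
is a pointed ultralimit of $(X,\sfd/t_n,x)$ with $t_n\downarrow0$. A locally
finite Euclidean complex is isometric to a cone near each point
\cite[Ch.~I.7]{BH99}, and the blow-ups of a continuous Riemannian metric are
Euclidean spaces. This justifies the examples in (B3).

\begin{proposition}\label{prop:bases}
A complete geodesic space of type \textup{(B1)}, \textup{(B2)} or \textup{(B3)}
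satisfies $\mathrm A(\eta,\theta)$ for all $0<\theta\le\eta\le1$. A space of type
\textup{(B4)} satisfies the AAC.
\end{proposition}

\begin{proof}
We may assume $a>0$ and $b\le4a/\eta$, and we put $k=\theta t$.

\emph{(B1).} By Lemma~\ref{lem:basic}(c) we work in a region of curvature at
least $\kappa$. There the angles of $\gamma$ with the two halves of $\sigma$ add
up to $\pi$. By hinge comparison, each distance in \eqref{eq:Q} is at most the
third side of the corresponding hinge in the model plane \cite{BBI01}. The
square of that side differs from its Euclidean value by $O(t^4)$. Hence
$Q\le O(t^2)$.

\emph{(B2).} First let $X$ be $\mathrm{CAT}(0)$ with compact closed balls. Put
$w=\gamma_1$ and $F_w(s)=\sfd^2(\sigma_s,w)$. The $\mathrm{CAT}(0)$ inequality
along $\gamma$ implies
\[
 \sfd^2(z,\gamma_s)\le\sfd^2(z,\sigma_t)+s\big(\sfd^2(z,w)-b^2\big)+s^2b^2 .
\]
Using it for $(z,s)=(\sigma_{t+k},t)$ and $(z,s)=(\sigma_0,k)$, we get
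\[
 Q\le\theta\Big[\frac{F_w(t+k)-F_w(t)}k-\frac{F_w(t)-F_w(0)}t\Big].
\]
For fixed $w$ the function $F_w$ is convex and Lipschitz, so both quotients tend
to $F_w'(0^+)$. Reshetnyak's quadrilateral inequality \cite[Ch.~1]{Bac14},
\[
 \big|\sfd^2(x,w)-\sfd^2(x,w')-\sfd^2(y,w)+\sfd^2(y,w')\big|
 \le2\,\sfd(x,y)\,\sfd(w,w'),
\]
shows that the bracket is $4a$-Lipschitz in $w$. Since $w$ ranges over a compact
ball, the bracket tends to zero uniformly.

In general, a small closed ball $Z$ about any point is compact and convex, and
it is $\mathrm{CAT}(1)$ after scaling. Its cone is $\mathrm{CAT}(0)$
\cite[Thm.~II.3.14]{BH99} and has compact closed balls. Now use
Proposition~\ref{prop:cone} and Lemma~\ref{lem:basic}(c).

\emph{(B3).} Let $t_n\downarrow0$, and let $\gamma^n$ start at $\sigma_{t_n}$.
In the blow-up at $\sigma_0$, the curves $s\mapsto\sigma_{st_n}$ give a geodesic
from the apex, and $s\mapsto\gamma^n_{st_n}$ give a geodesic from its point at
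time $1$. By Lemma~\ref{lem:basic}(b) the ultralimit of $Q(\sigma,\gamma^n,t_n)$
is nonpositive. As the sequences are arbitrary, $q_t(\sigma)\to0$.

\emph{(B4).} We use two facts. Pointed $\mathrm{RCD}(K_n,N)$ spaces with
$K_n\to0$ and normalised measures subconverge to an $\mathrm{RCD}(0,N)$ space
\cite{GMS15}. For every line in an $\mathrm{RCD}(0,N)$ space there is an isometry
onto an $\ell^2$-product $\R\times Z$ that maps the line to $\R\times\{z_0\}$
\cite{Gig13}.

Suppose the AAC fails for some $\eta$. Then there are $\theta_n\to0$ and
$\sigma^n,\gamma^n,t_n$ with $Q>0$ and $a_nt_n\to0$. We omit the index and put
$M=1/\eta$, so that $Mk\le t$. Apply Lemma~\ref{lem:basic}(d) to $\gamma$ and to
$s\mapsto\sigma_{t-s}$, with the parameters $Mk$ and $t$. Then $Q>0$ gives
\begin{equation}\label{eq:rcd}
 2\eta(a^2+b^2)<\frac1M\Big[
 \frac{\sfd^2(\sigma_{t+k},\gamma_{Mk})+\sfd^2(\sigma_{t-Mk},\gamma_k)}{k^2}
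 -M^2(a^2+b^2)\Big].
\end{equation}
Divide the metric by $ak$, take $\sigma_t$ as base point, and pass to a limit.
Since $t/k\to\infty$, the curves $s\mapsto\sigma_{t+sk}$ converge to a
unit-speed line, which we write as $s\mapsto(s,z_0)$. The curves
$s\mapsto\gamma_{sk}$ converge to a ray of speed $\bar b=\lim b/a$. Its
projections to the factors are geodesics, so it has the form
$s\mapsto(vs,\zeta_s)$ with $\sfd^2(z_0,\zeta_s)=(\bar b^2-v^2)s^2$. The quotient
in \eqref{eq:rcd}, divided by $a^2$, therefore tends to
\[
 (1-2vM+\bar b^2M^2)+(M^2+2vM+\bar b^2)=(1+M^2)(1+\bar b^2).
\]
Hence $2\eta\le1/M=\eta$, a contradiction.
\end{proof}

\subsection{The obstruction for normed bases}

The next argument adapts to measures the EVI characterisation of Hilbert spaces
by von Renesse and T\"olle \cite{RT12}; compare \cite[Prop.~8.9]{La2}.

\begin{proposition}\label{prop:norm}
Let $X=(\R^n,\|\cdot\|)$, and let $Y$ be one of the three spaces of
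Theorem~\ref{thm:main}. Suppose that every proper lower semicontinuous
functional on $Y$ that is $\lambda$-convex for some $\lambda$ has an EVI flow,
with any constant. Then the norm is Euclidean.
\end{proposition}

\begin{proof}
Let $B$ be the closed ball of radius $\frac12$ about $0$, and let $V$ be a linear
form. Put $\phi(r^2\delta_x)=r^2V(x)$ for $x\in B$, and $\phi=\infty$ elsewhere.
On the two spaces of probabilities only $r=1$ occurs. There the Dirac masses
form an isometric copy of $B$, and $\phi$ is affine along segments. On the cone,
in the flat sector over a segment of $B$, we have $\phi=r^2f(\vartheta)$ with $f$
affine, $|f|\le\|V\|/2$ and $|f'|\le\|V\|$. The Hessian has the eigenvalues
$2f\pm f'\ge-2\|V\|$. So $\phi$ is semiconvex in all cases, and it is lower
semicontinuous.

Let $r_t^2\delta_{x_t}$ be the solution starting at $\delta_0$. By
Theorem~\ref{thm:MS}(a) there is a small $t>0$ at which $r_t>0$, the point $x_t$
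is interior to $B$, and $(r_t,x_t)$ is differentiable. Put $\xi=\dot x_t$ and
$N=\frac12\|\cdot\|^2$. Test \eqref{eq:EVI} with $r_t^2\delta_{x_t-\eps z}$,
divide by $\eps r_t^2$ and let $\eps\downarrow0$. In each of the three spaces the
result is
\[
 N'(z;\xi)\le-V(z)\qquad\text{for all }z\in\R^n,
\]
where $N'$ is the one-sided directional derivative. Since $N$ is even, also
$N'(z;-\xi)\le V(z)$. Thus $DN(z)\xi=-V(z)$ wherever $N$ is differentiable, that
is, almost everywhere. When $V$ runs through a basis of the dual, this identity
shows that the vectors $\xi$ are linearly independent. Hence $DN$ agrees almost
everywhere with a linear map, and $N$ is quadratic.
\end{proof}

\section{Exact minimizing movements}\label{sec:mm}

The construction above does not use the implicit scheme. By
Theorem~\ref{thm:MS}(d) the scheme converges as soon as its steps exist. We now
show that they exist when $X$ is a complete locally compact geodesic space, so
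that its closed balls are compact. The AAC is not needed for this. The point is
that convexity prevents a minimising sequence from losing mass at infinity.

We use some further facts from \cite{LMS18,LaM19}; see
\cite[Def.~2.3, Prop.~2.4]{La1}. The distance $\HK$ metrises narrow convergence,
and $\HK^2(\mu,\mu|_A)\le\mu(X\setminus A)$. The quantity
$\langle\mu,\nu\rangle=\frac12(\mu(X)+\nu(X)-\HK^2(\mu,\nu))$ lies between $0$
and $\sqrt{\mu(X)\nu(X)}$. The midpoint $\Gamma$ of a geodesic from $\mu$ to
$\nu$ has mass
\begin{equation}\label{eq:mass}
 \Gamma(X)=\tfrac12\big(\mu(X)+\nu(X)\big)-\tfrac14\HK^2(\mu,\nu).
\end{equation}
Finally, if $\mu$ gives no mass to the points at distance less than $\pi/2$ from
both $A$ and $A^c$, then for every $\nu$
\begin{equation}\label{eq:split}
 \HK^2(\mu,\nu)=\HK^2(\mu|_A,\nu|_A)+\HK^2(\mu|_{A^c},\nu|_{A^c}).
\end{equation}
Indeed, an entropy--transport plan of finite cost moves mass by less than
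$\pi/2$. It is therefore concentrated on $(A\times A)\cup(A^c\times A^c)$, and
its cost is additive.

\begin{lemma}\label{lem:mid}
Let $\mu_j$ and $\nu_j$ have bounded mass and converge vaguely to the same
measure $\mu$, and let $\Gamma_j$ be $\HK$ midpoints between them. Then for every
$x\in\calM(X)$ the numbers $\langle x,\mu_j\rangle$, $\langle x,\nu_j\rangle$ and
$\langle x,\Gamma_j\rangle$ tend to $\langle x,\mu\rangle$.
\end{lemma}

\begin{proof}
Use balls about a fixed point. By a diagonal argument there are $R_j\to\infty$
such that the restrictions of $\mu_j$ and $\nu_j$ to $B_{2R_j}$ converge narrowly
to $\mu$. By tightness, the masses of $x,\mu_j,\nu_j$ in
$B_{2R_j}\setminus B_{R_j/2}$ tend to zero. So \eqref{eq:split} holds up to
$o(1)$ for $A_j=B_{R_j}$, whenever the first measure is $x$, $\mu_j$ or $\nu_j$
and the second has bounded mass.

Put $d_j=\HK(\mu_j,\nu_j)$. The restrictions of $\mu_j$ and $\nu_j$ to $A_j^c$
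are at distance $d_j+o(1)$. By \eqref{eq:split}, each of them is within
$d_j/2+o(1)$ of $\Gamma_j|_{A_j^c}$. The triangle inequality forces both
distances to be $d_j/2+o(1)$. Then \eqref{eq:split} gives
$\HK(\mu_j|_{A_j},\Gamma_j|_{A_j})\to0$, so $\Gamma_j|_{A_j}\to\mu$. Since
$x(A_j^c)\to0$, we conclude that
$\langle x,\Gamma_j\rangle=\langle x|_{A_j},\Gamma_j|_{A_j}\rangle+o(1)
\to\langle x,\mu\rangle$. The same computation applies to $\mu_j$ and $\nu_j$.
\end{proof}

\begin{proposition}\label{prop:min}
Let $Y$ be $(\calM(X),\HK)$ or $(\calP(X),\SHK)$, let $\phi$ be lower
semicontinuous and $\lambda$-convex on $D_c$, and let $x\in D_c$. Assume
$\ell\tau<1$ on the cone. On the sphere assume $2\ell\tau<1$ and
$2\tau(\phi(x)-\inf\phi)\le1$. Then $\Phi=\phi+\sfd^2(x,\cdot)/(2\tau)$ has a
minimiser.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lower}(b), $\Phi$ is bounded below and has bounded sublevels;
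on the sphere the same lemma gives $\inf\phi>-\infty$. Take a minimising
sequence with $\Phi\le\phi(x)$. It lies in $D_c$, and we may assume that it
converges vaguely to some $\mu$. It suffices to show that it is a Cauchy
sequence. Let $(\mu_j)$ and $(\nu_j)$ be two subsequences with
$\sfd(\mu_j,\nu_j)\to\delta$, and let $m_j$ be the midpoints of admissible
geodesics between them.

On the cone, Lemma~\ref{lem:mid} and \eqref{eq:mass} give
\[
 \HK^2(x,m_j)=\tfrac12\HK^2(x,\mu_j)+\tfrac12\HK^2(x,\nu_j)
 -\tfrac14\delta^2+o(1).
\]
With \eqref{eq:convex} we get
$\Phi(m_j)\le\inf\Phi-\frac18(\tau^{-1}-\ell)\delta^2+o(1)$, so $\delta=0$.

On the sphere, (F3) shows that $\cos^2(\SHK(\mu_j,\nu_j)/2)\,m_j$ is an $\HK$
midpoint. By Lemma~\ref{lem:mid}, the distances from $x$ to $\mu_j$ and to
$\nu_j$ have a common limit $\vartheta$, and the distance from $x$ to $m_j$ tends
to $\vartheta'$, where $\cos\vartheta'=\cos\vartheta/\cos(\delta/2)$. Moreover
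$\vartheta^2\le2\tau(\phi(x)-\inf\phi)\le1$, so $\cos\vartheta\ge\frac12$. Hence
\[
 \vartheta^2-\vartheta'^2\ge2(\cos\vartheta'-\cos\vartheta)
 \ge\frac1{\cos(\delta/2)}-1\ge\frac{\delta^2}8 .
\]
Thus $\Phi(m_j)\le\inf\Phi-\frac18((2\tau)^{-1}-\ell)\delta^2+o(1)$, and again
$\delta=0$.
\end{proof}

\begin{corollary}\label{cor:mm}
In Theorem~\ref{thm:main}\textup{(i)}, let $X$ be locally compact and let $Y$ be
the cone or the sphere. For every $u_0\in\dom\phi$ and all small $\tau$, the
minimizing movement scheme from $u_0$ can be continued for all steps. For every
choice of the minimisers it converges to the flow, locally uniformly in time.
The error is $O(\tau^{1/4})$, and it is $O(\tau^{1/2})$ if $u_0$ has finite
slope.
\end{corollary}

\begin{proof}
The energy decreases along the scheme, so the restrictions on $\tau$ in
Proposition~\ref{prop:min} persist. Apply Theorem~\ref{thm:MS}(d).
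\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[label=\arabic*.]
\item \emph{Further bases.} We have shown that the AAC is necessary only among
finite-dimensional normed spaces. Two natural classes are not covered:
$\mathrm{CAT}(0)$ spaces that are not locally compact, and
$\mathrm{RCD}(K,\infty)$ spaces. Flows on these spaces themselves are
constructed in \cite{May98} and in \cite{Stu18,MuS26}. We do not know whether
Theorem~\ref{thm:main} holds over them.
\item \emph{Rates.} The order $\frac12$ in Corollary~\ref{cor:mm} comes from the
general estimate of \cite{MuS20}. Is the error of order $\tau$ for initial data
of finite slope?
\item \emph{Convex energies.} Over the bases (B1)--(B4), existence of the flow is
now a question of convexity. For internal energies on convex subsets of $\R^d$
the criterion is that of \cite{LMS23}. One would like its analogue over spaces
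with a lower Ricci bound.
\end{enumerate}

\end{document}
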